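\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\rH}{\mathrm H}
\newcommand{\ho}{\widehat{\otimes}}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Kbar}{\overline K}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Homc}{\operatorname{Hom}_{\rm cont}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cusp}{\mathrm{cusp}}

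\begin{document}

\title{Overconvergent Eichler--Shimura isomorphisms\\ from Kummer theory on the Tate curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Throughout, $p$ is an odd prime and $K$ is a field of characteristic zero, complete for a discrete valuation, whose residue field is perfect of characteristic $p$. We write $\C_p$ for the completion of $\Kbar$, $G_K$ for ${\rm Gal}(\Kbar/K)$ and $\chi$ for the cyclotomic character. Let $N\ge 3$ be prime to $p$ and put $\Gamma=\Gamma_1(N)\cap\Gamma_0(p)$. Let $Y\subset X$ be the open and the complete modular curve of level $\Gamma$ over $K$, and let $\omega$ be the sheaf of invariant differentials. By Hecke operators we mean $U_p$ and the $T_\ell$ with $\ell\nmid Np$.

\bigskip\noindent
For an integer $k\ge 0$, two classical theorems compare the cohomology of $\Gamma$ with modular forms of weight $k+2$.

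\begin{theorem}[Eichler--Shimura, see {\cite[Ch.~6]{Hida}}]
\label{thm:ES}
As a Hecke module, $\rH^1(\Gamma,\Sym^k\C^2)$ is the direct sum of the space of modular forms of weight $k+2$ on $\Gamma$ and the complex conjugate of its cuspidal subspace.
\end{theorem}

Let $T$ be the Tate module of the universal elliptic curve at a geometric point of $Y$, and put $V_k=\Sym^k(T)\otimes_{\Z_p}K$. As an \'etale cohomology group, $\rH^1(\Gamma,V_k)$ carries an action of $G_K$.

\begin{theorem}[Faltings \cite{Fal}, see also \cite{RC}]
\label{thm:faltings}
There is a decomposition
$$
\rH^1(\Gamma,V_k)\otimes_K\C_p(1)\cong
\bigl(\rH^0(X,\omega^{k+2})\otimes_K\C_p\bigr)\oplus
\bigl(\rH^1(X,\omega^{-k})\otimes_K\C_p(k+1)\bigr)
$$
which respects $G_K$ and the Hecke operators. Its first component is the Hodge--Tate projection $\Phi_k$ recalled in \S\ref{sec:faltings}.
\end{theorem}

\noindent
Both sides can be varied $p$-adically. Let $\cW^\ast$ be the space of accessible weights, that is, of characters $k$ of $\Z_p^\times$ with $|k(a)^{p-1}-1|<p^{-1/(p-1)}$ for all $a$. Let $U\subset\cW^\ast$ be a wide open disk over $K$, with ring of bounded functions $B_U\cong\cO_K[\![\xi]\!][1/p]$ and universal character $k_U$. Attached to $U$ are the module $D_U$ of analytic distributions of weight $k_U$ and the module
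$$
\MM_U=\rH^0\bigl(X(w),\omega_w^{\dagger,k_U+2}\bigr)
$$
of families of overconvergent modular forms of weight $k_U+2$. A single weight $k$ has analogous modules $D_k$ and $\MM_k$. They are recalled in \S\ref{sec:symbols} and \S\ref{sec:forms}.

Fix a rational number $h\ge0$. We assume, as in \cite{AIS}, that
\begin{quote}
{\em $\rH^1(\Gamma,D_U)$ and $\MM_U$ have slope $\le h$ decompositions, and $U$ contains an integer $k_0>h-1$.}
\end{quote}
With $(h)$ denoting the slope $\le h$ part, and with $\ast$ standing for $U$ or one of its points, put
$$
H_\ast=\rH^1(\Gamma,D_\ast)^{(h)}(1),\qquad M_\ast=\MM_\ast^{(h)} .
$$
Let $M_\ast^{\cusp}\subset M_\ast$ be the submodule of cusp forms. For a wide open disk $V\subset U$, let $H_V$ and $M_V$ be the base changes of $H_U$ and $M_U$ to $B_V$. These are the slope $\le h$ parts of $\rH^1(\Gamma,D_V)(1)$ and $\MM_V$ whenever such parts are defined (Lemma \ref{lemma:slopes}). Finally put $\psi=\chi\cdot(k_U\circ\chi)\colon G_K\to B_U^\times$. Its specialization at $k$ is the character of the twist $(k+1)$.

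\bigskip\noindent
This article gives a new proof of the main theorem of Andreatta, Iovita and Stevens \cite[Theorem 1.3]{AIS}.

\begin{theorem}
\label{thm:main}
There is a unique $B_U\ho_K\C_p$-linear map
$$
\Psi_U^{(h)}\colon H_U\ho_K\C_p\lra M_U\ho_K\C_p
$$
which specializes to $\Phi_k$ at every integer $k>h-1$ of $U$. It commutes with $G_K$ and with the Hecke operators, and its formation is compatible with specialization. There is a finite set $Z\subset U(\C_p)$ with the following properties.

a) For $k\in U(K)-Z$ there are a finite dimensional Hecke module $S_k$ over $K$, of slope $\le h$, and a natural $G_K$- and Hecke-equivariant isomorphism
$$
H_k\otimes_K\C_p\cong\bigl(M_k\otimes_K\C_p\bigr)\oplus\bigl(S_k\otimes_K\C_p(k+1)\bigr)
$$
whose first component is the specialization of $\Psi_U^{(h)}$. Each $T_\ell$ has the same characteristic polynomial on $S_k$ and on $M_k^{\cusp}$.

b) For a wide open disk $V\subset U$ over $K$ which avoids $Z$, there are a finite free Hecke module $S_V$ over $B_V$, of slope $\le h$, and a natural $G_K$- and Hecke-equivariant isomorphism
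$$
H_V\ho_K\C_p\cong\bigl(M_V\ho_K\C_p\bigr)\oplus\bigl(S_V\ho_K\C_p\bigr)(\psi)
$$
whose first component is the restriction of $\Psi_U^{(h)}$.

c) For $V$ as in b) and $k\in V(K)$, the fibre of $S_V$ at $k$ is naturally isomorphic to $S_k$ as a Hecke module.
\end{theorem}

The twist in a) is printed as $k+2$ in the introduction of the arXiv version of \cite{AIS}. The intended value is $k+1$, as in Corollary 6.2 there.

\bigskip\noindent
The hard part of the theorem is the existence of $\Psi_U^{(h)}$. In \cite{AIS} it comes from a morphism between a sheaf of distributions and a modular sheaf on a logarithmic Faltings site of $X(w)$. Chojecki, Hansen and Johansson \cite{CHJ}, working with Shimura curves, simplified this morphism by using infinite level and the Hodge--Tate period map. Their method was extended to modular curves by Diao, Rosso and Wu \cite{DRW} and by Rodr\'{\i}guez Camargo \cite{RC}. Pan \cite{Pan} obtains related decompositions from completed cohomology. All these approaches do relative $p$-adic Hodge theory with coefficients of infinite rank.

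We avoid this by writing down the $q$-expansion of $\Psi_U^{(h)}(c)$. Over the circle $|q|=|p|$, the Tate module of the Tate curve has a constant quotient $\tau\colon T\to\Z_p$. Integrating $k_U\circ\tau$ against a cocycle $c$ therefore gives a {\em homomorphism} on the fundamental group of the circle. Kummer theory describes such homomorphisms by units $g$, and the desired series is obtained by applying $g\mapsto q\,\frac{d}{dq}\log g$. This recipe makes sense for any weight, and at an integer weight it gives the $q$-expansion of $\Phi_k$.

No estimate is needed to show that the series is overconvergent. A family of slope $\le h$ is recovered from finitely many of its Fourier coefficients by a linear formula, and we use this formula to define $\Psi_U^{(h)}$. Its equivariance is then checked at the integer weights. The splitting comes from the relation $\Theta^2=(k+1)\Theta$ for the Sen operator, which is also checked at the integer weights. The argument involves no logarithmic site, no period map and no modular curve of infinite level.

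The results we quote are Theorems \ref{thm:ES} and \ref{thm:faltings}, the classicality theorems of Stevens and Coleman, Coleman's description of families of forms, and the theorems of Tate and Sen. All of them belong to the background of \cite{AIS} as well. We also use the standard computation of the cohomology of $\hO$ on a circle. No result of \cite{AIS} or of the later works just mentioned is used in non-classical weights. Those works prove more than Theorem \ref{thm:main}: for instance, they attach overconvergent forms to classes of infinite slope, for which we only obtain $q$-series.

Several ideas below have precedents. Comparison with the integer weights and the use of Sen's theory come from \cite{AIS}. Our integration functional is what the formula of \cite{CHJ} becomes on the Tate curve. Restricting cohomology classes to the Tate curve is the method of Kato's explicit reciprocity law \cite{Kato}, which Wang \cite{Wang} carried out over weight space; see also \cite{BS}. The closest construction known to us is the Kirillov model of completed cohomology of Colmez and Wang \cite{CW}, which restricts classes to a perfectoid disk at the cusp. Hodge--Tate maps are described by logarithmic derivatives in \cite{Col84}. The ordinary case of the theorem goes back to Ohta \cite{Ohta}, with another proof by Wake \cite{Wake}.

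\bigskip\noindent
{\bf Notations.} For a $K$-Banach space $W$ we write $\wt W=W\ho_K\C_p$ for the Banach tensor product. The version of Theorem \ref{thm:main} for the weakly completed ring $\cO_{\C_p}[\![\xi]\!][1/p]$ follows by extension of scalars. A {\em point} $k$ of $U$ is a closed point, $K_k$ is its residue field, and $t_k\in B_U$ generates its ideal. The curve $Y$ classifies elliptic curves $E$ with an embedding $\mu_N\to E$ and a subgroup $C$ of order $p$. For $N\le4$ the modular curves are read as stacks.

\section{Analytic modular symbols}
\label{sec:symbols}

\subsection{Weights and slopes}
\label{sec:weights}

By Weierstrass preparation, $B_U$ is a principal ideal domain whose maximal ideals correspond to the points of $U$. Thus a non-zero element has finitely many zeros, and an element without zeros is a unit.

Let $(B,\kappa)$ denote either $(B_U,k_U)$ or $(K_k,k)$. Let $B^o$ be the unit ball of $B$ and $\mathfrak m$ its maximal ideal. Put $s=\log\kappa(1+p)/\log(1+p)\in B$, so that $\kappa(a)=\exp(s\log a)$ on $1+p\Z_p$. At an integer weight $k$ the value of $s$ is $k$. We have $|ps|<p^{-1/(p-1)}$ at every point, so the elements $(ps)^n/n!$ lie in $B^o$ and tend to zero $\mathfrak m$-adically.

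\begin{lemma}
\label{lemma:tate}
a) The $B_U$-module $\wt B_U$ is torsion free. An element of $\wt B_U$ which vanishes at infinitely many points of $U(K)$ is zero.

b) Let $L/K$ be finite. Suppose that $B=B_U$, or that $B=K$ and $s\ne-1$. Then $\wt B^{G_L}=B\otimes_KL$ and $\wt B(\psi^{\pm1})^{G_L}=0$.
\end{lemma}

\begin{proof}
As $K$ is discretely valued, every $K$-Banach space has an orthonormal basis for an equivalent norm. Such a basis of $\C_p$ identifies $\wt B_U$ with a module of null families in $B_U$, and a) follows coordinate by coordinate.

Tate \cite[\S3.3]{Tate} proved that $\C_p^{G_L}=L$, and that $\C_p(\eta)^{G_L}=0$ if $\eta\colon G_L\to L^\times$ is a continuous character of infinite order which factors through $\chi$. The first fact gives $\wt B^{G_L}=B\otimes_KL$, on expanding in an orthonormal basis of $B$. The second applies to $\psi^{\pm1}$ when $B=K$, because $\psi=\exp((s+1)\log\chi)$ on an open subgroup. The case $B=B_U$ follows by specialization and a).
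\end{proof}

Call an operator $Q=1+c_1U_p+\dots+c_dU_p^d$ {\em admissible} if $c_i\in B$ and $\|c_i\|\le p^{ih}$ for all $i$. A slope $\le h$ decomposition \cite{AS} of a $B[U_p]$-module is a decomposition $W=W^{(h)}\oplus W'$ with two properties: $W^{(h)}$ is finite over $B$ and killed by an admissible operator, and every admissible operator is bijective on $W'$.

\begin{lemma}
\label{lemma:slopes}
Let $W_U$ be a $B_U[U_p]$-module which is torsion free over $B_U$ and has a slope $\le h$ decomposition. Put $W_k=W_U/t_kW_U$.

a) The module $W_U^{(h)}$ is finite free. For every point $k$, the fibre $W_k$ has a slope $\le h$ decomposition, and $W_k^{(h)}=W_U^{(h)}/t_kW_U^{(h)}$.

b) Let $W_V$ satisfy the same hypotheses over a disk $V\subset U$. Let $W_U\to W_V$ be $B_U[U_p]$-linear and bijective on the fibres at all points of $V$. Then $W_V^{(h)}=W_U^{(h)}\otimes_{B_U}B_V$.
\end{lemma}

\begin{proof}
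Freeness holds because $B_U$ is principal. Reduce the decomposition modulo $t_k$. The first summand is still killed by an admissible operator. An admissible operator over $K_k$ divides its norm to $K$, which is admissible, so it is bijective on the second summand. This proves a).

In b), the image of $W_U^{(h)}$ is killed by an admissible operator, so it lies in $W_V^{(h)}$. We obtain a map of finite free $B_V$-modules. By a) it is bijective at every point, hence bijective.
\end{proof}

\subsection{Distributions}
\label{sec:dist}

Let $T_0\subset T$ be the set of vectors whose image in $E[p]$ is not in $C$. Choose coordinates $x,y$ on $T$ in which $T_0=\Z_p^\times\times\Z_p$. The stabilizer of $T_0$ is the Iwahori group ${\rm Iw}\supset\Gamma$, whose elements are the substitutions $\gamma\colon(x,y)\mapsto(ax+cy,bx+dy)$ in ${\rm GL}_2(\Z_p)$ with $p\mid c$. Put $z=y/x$ and $f_j=\kappa(x)z^j$ for $j\ge0$.

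Let $A^o$ be the module of functions $\sum_j\alpha_jf_j$ on $T_0$, where $\alpha_j\in B^o$ tends to zero $\mathfrak m$-adically. Let $D^o$ be its $B^o$-linear dual. The moments $\mu(f_j)$ identify $D^o$ with $\prod_{j\ge0}B^o$. The module $D=D^o[1/p]$ is $D_U$ or $D_k$, according to the choice of $(B,\kappa)$. We always give it the Banach topology with unit ball $D^o$.

The action of ${\rm Iw}$ is determined by
$$
f_j\circ\gamma=\kappa(x)\,\kappa(a)\exp\bigl(s\log(1+cz/a)\bigr)\Bigl(\frac{b+dz}{a+cz}\Bigr)^j .
$$
The properties of $(ps)^n/n!$ show that this lies in $A^o$, and that it is congruent to $f_j$ modulo $p^m$ if $\gamma\equiv1\pmod{p^{m+1}}$. Hence
\begin{equation}
\label{eq:smooth}
\text{an open subgroup of ${\rm Iw}$ acts trivially on $D^o/p^mD^o$.}
\end{equation}
The same formula gives the action of the matrices which define the Hecke operators on $\rH^1(\Gamma,D)$.

\begin{lemma}
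\label{lemma:spec}
For every point $k$ of $U$ the following sequence is exact:
$$
0\lra\rH^1(\Gamma,D_U)\stackrel{t_k}{\lra}\rH^1(\Gamma,D_U)\lra\rH^1(\Gamma,D_k)\lra0 .
$$
\end{lemma}

\begin{proof}
The moments show that $D_U$ is torsion free and that $D_U/t_kD_U=D_k$. So it suffices to show that $\rH^2(\Gamma,D_U)$ and $\rH^0(\Gamma,D_k)$ vanish. The first does because $\Gamma$ has a free subgroup of finite index and $D_U$ is a $\Q$-vector space. If $\mu\in D_k$ is invariant under $z\mapsto z+1$, then $\sum_{i\le j}\binom{j+1}{i}\mu(f_i)=0$ for all $j\ge 0$. By induction all the moments of $\mu$ are zero.
\end{proof}

So Lemma \ref{lemma:slopes} applies: $H_U$ is finite free, with fibres $H_k$.

For an integer $k\ge0$, let $\rho_k\colon D_k\to V_k$ be integration of the function $v\mapsto v^k$. Stevens' control theorem (\cite{AS}, \cite[\S3.2]{Han}) states that $\rho_k$ induces an isomorphism
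\begin{equation}
\label{eq:stevens}
H_k\cong\rH^1(\Gamma,V_k)^{(h)}(1)\qquad\text{for }k>h-1 .
\end{equation}

\subsection{The Galois action}
\label{sec:galois}

The \'etale fundamental group $\Pi$ of $Y$ is an extension of $G_K$ by the profinite completion $\widehat\Gamma$. It acts continuously on $T$ through ${\rm Iw}$. We take the coordinates so that this action extends the inclusion $\Gamma\subset{\rm Iw}$. By \eqref{eq:smooth}, $\Pi$ acts continuously on $D$. The following observation is in the spirit of \cite{PanNote}.

\begin{lemma}
\label{lemma:extend}
Every cocycle $c\colon\Gamma\to D$ extends uniquely to a continuous cocycle on $\widehat\Gamma$.
\end{lemma}

\begin{proof}
As $\Gamma$ is finitely generated, we may scale $c$ so that it has values in $D^o$. Let $\Gamma_m$ be a subgroup of finite index acting trivially on $D^o/p^mD^o$. On $\Gamma_m$, the reduction of $c$ modulo $p^m$ is a homomorphism from a finitely generated group to an abelian group killed by $p^m$. Its kernel has finite index. So $c$ modulo $p^m$ extends uniquely to a locally constant cocycle on $\widehat\Gamma$. Now let $m$ tend to infinity.
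\end{proof}

Hence $\Pi$ acts on the module $Z^1$ of cocycles, by $(\sigma c)(\gamma)=\sigma\bigl(c(\sigma^{-1}\gamma\sigma)\bigr)$. This induces the usual action of $G_K$ on $\rH^1(\Gamma,D)$ as \'etale cohomology of $Y_{\Kbar}$. It agrees with the action in \cite{AIS}, since the artinian quotients of $D^o$ used there are killed by powers of $p$. It commutes with specialization and with $\rho_k$. It also commutes with the Hecke operators, because the Hecke correspondences and their universal isogenies are defined over $K$. In particular it preserves slope decompositions.

\begin{lemma}
\label{lemma:continuous}
The action of $G_K$ on the finite free $B_U$-module $H_U$ is continuous for the norm topology.
\end{lemma}

\begin{proof}
We may ignore the Tate twist. Evaluation at a finite set of generators of $\Gamma$ makes $Z^1$ a Banach module, and $\sigma\mapsto\sigma c$ is continuous for each $c\in Z^1$. So it suffices to show that the projection ${\rm pr}\colon Z^1\to H_U$ is continuous.

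Choose a $B_U$-linear lifting $\iota\colon H_U\to Z^1$ and an admissible operator $Q$ which kills $H_U$. The double coset formula lifts $Q$ to a continuous endomorphism of $Z^1$. As $Q$ is bijective on the complement of $H_U$, the continuous map
$$
H_U\oplus Z^1\oplus D_U\lra Z^1,\qquad(v,c,\mu)\mapsto\iota(v)+Qc+d\mu
$$
is surjective. It is therefore open. Its composite with ${\rm pr}$ is the first projection, so ${\rm pr}$ is continuous.
\end{proof}

\section{Overconvergent modular forms}
\label{sec:forms}

For small $w>0$, let $X(w)$ be the connected affinoid of $X$ which contains the cusp $\infty$ and is defined by $|{\rm Ha}|\ge p^{-w}$, where ${\rm Ha}$ lifts the Hasse invariant. We use Coleman's description of families of forms on $X(w)$ \cite{Col97}. Its agreement with the definition by the sheaves $\omega_w^{\dagger,k}$ is proved in \cite{AIS2} and \cite{Pil}. We need three standard facts.

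\medskip
(i) Since $U_p$ improves overconvergence, decreasing $w$ affects neither the existence of a slope $\le h$ decomposition nor the slope $\le h$ part. So we may take $w$ as small as we like.

\medskip
(ii) For small $w$, multiplication by the Eisenstein family of weight $k_U-k_0$ identifies the module of bounded power series in $\xi$ with coefficients in $\MM_{k_0}=\rH^0(X(w),\omega^{k_0+2})$ with $\MM_U$. In the same way $\MM_{k_0}\otimes_KK_k\cong\MM_k$. These identifications respect specialization and vanishing at the cusps. The Eisenstein family has $q$-expansion in $1+qB_U^o[\![q]\!]$.

\medskip
(iii) For an integer $k>h-1$ one has $M_k=\rH^0(X,\omega^{k+2})^{(h)}$ \cite[Theorem 6.1]{Col96}.

\medskip
By (ii) and Weierstrass division, $\MM_U$ is torsion free and $\MM_U/t_k\MM_U=\MM_k$. So Lemma \ref{lemma:slopes} applies: $M_U$ is finite free, with fibres $M_k$. The Fourier coefficients at $\infty$ are $B_U$-linear maps $a_n\colon M_U\to B_U$, compatible with specialization. An element of $M_k$ is determined by its $q$-expansion, because $X(w)$ is smooth and geometrically connected.

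The cusp forms are the forms which vanish at the cusps of $X(w)$. By the Kodaira--Spencer isomorphism, those of weight $k+2$ are the sections of $\omega_w^{\dagger,k}\otimes\Omega^1_{X(w)}$. In the situation of (iii), $M_k^{\cusp}$ is the space of classical cusp forms of slope $\le h$. Indeed, for a classical form vanishing at the cusps of $X(w)$, the operator $U_p$ acts on the remaining constant terms as $p^{k+1}$ times an operator of finite order, and $k+1>h$.

\begin{lemma}
\label{lemma:forms}
a) There are $F_0,\dots,F_r\in M_U$ such that
$$
F=\sum_{n=0}^ra_n(F)F_n\qquad\text{for all }F\in M_U .
$$

b) There is a non-zero $b_1\in B_U$ such that $M_k^{\cusp}$ is the fibre of $M_U^{\cusp}$ at $k$ whenever $b_1(k)\ne0$.
\end{lemma}

\begin{proof}
a) The $a_n$ span the dual of $M_k$ for every point $k$. By Nakayama's lemma they generate the dual $M_U^\vee$. Now expand the identity of $M_U$, viewed in $M_U^\vee\otimes M_U$, in these generators.

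b) The constant terms at the cusps of $X(w)$ give a map from $M_U$ to a finite free $B_U$-module, with kernel $M_U^{\cusp}$. Choose $b_1$ killing the torsion of its cokernel. After inverting $b_1$ the cokernel is free, so the kernel commutes with base change.
\end{proof}

\section{The Tate curve}
\label{sec:tate}

\subsection{The functionals $\lambda_n$}
\label{sec:lambda}

Put $u=q/p$ and $R=\C_p\langle u,u^{-1}\rangle$. This is the ring of functions on the circle $\cA=\{|q|=|p|\}$. Let $R^o$ be its unit ball and $\Delta$ the \'etale fundamental group of ${\rm Spec}(R)$. As $R$ is a principal ideal domain, Kummer theory gives
$$
\Homc(\Delta,\Z_p(1))=\varprojlim_mR^\times/(R^\times)^{p^m}.
$$
Write $[g]$ for the class of a unit $g$. The Gauss norm is multiplicative and is not increased by $q\frac{d}{dq}$, so $\frac qg\frac{dg}{dq}\in R^o$. For $\phi=(g_m)_m$ we may therefore set
$$
\partial\phi=\lim_{m\to\infty}\frac q{g_m}\frac{dg_m}{dq}\in R^o .
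$$
Taking the coefficient of $q^n$ gives a bounded $\Q_p$-linear map
$$
\partial_n\colon\Homc(\Delta,\Q_p(1))\lra\C_p .
$$

Let $W$ be a $K$-Banach space. Expanding in an orthonormal basis of $W$ over $\Q_p$ and using the compactness of $\Delta$, we find
$$
\Homc(\Delta,W(1))=W\ho_{\Q_p}\Homc(\Delta,\Q_p(1)).
$$
So $v\otimes\phi\mapsto v\otimes\partial_n\phi$ defines a map $\partial_n\colon\Homc(\Delta,W(1))\to\wt W$. It is functorial for continuous $K$-linear maps of $W$.

\medskip
The Tate curve $\mathbb G_m/q^{\Z}$ over $R$, with its subgroups $\mu_N$ and $C=\mu_p$, defines a morphism $\cA\to Y_{\C_p}^{\rm an}$. Let $t$ be the coordinate on $\mathbb G_m$. The Kodaira--Spencer map sends $(dt/t)^2$ to $dq/q$ \cite[A1.3]{Katz}, so this morphism is \'etale. Moving the base point to $\cA$, we get a homomorphism $\Delta\to\widehat\Gamma$ and an exact sequence of $\Delta$-modules
$$
0\lra\Z_p(1)\lra T\stackrel{\tau}{\lra}\Z_p\lra0,\qquad\tau\bigl((q^{1/p^m})_m\bigr)=1 .
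$$
Since $C=\mu_p$, we have $T_0=\tau^{-1}(\Z_p^\times)$. Thus $\tau=ax+cy$ with $a\in\Z_p^\times$ and $p\mid c$, and $\kappa\circ\tau$ is a $\Delta$-invariant element of $A^o$.

\begin{definition}
\label{def:lambda}
Represent $c\in\rH^1(\Gamma,D)(1)$ by a continuous cocycle on $\widehat\Gamma$, using Lemma \ref{lemma:extend}. Set
$$
\phi_c(\delta)=c(\delta)(\kappa\circ\tau)\quad(\delta\in\Delta),\qquad\lambda_n(c)=\partial_n\phi_c\in\wt B .
$$
\end{definition}

Because $\kappa\circ\tau$ is invariant, $\phi_c\colon\Delta\to B(1)$ is a continuous homomorphism, and it is zero for a coboundary. So $\lambda_n$ is well defined. By the functoriality of $\partial_n$, it is $B$-linear and commutes with specialization and with restriction to smaller disks.

\subsection{The $q$-expansion of Faltings' map}
\label{sec:faltings}

We first recall the definition of $\Phi_k$, in the language of the pro-\'etale site (compare \cite[\S4]{RC}). Let $\mathcal Z$ be a smooth rigid curve over $\C_p$, let $\hO$ be the completed structure sheaf of its pro-\'etale site, and let $\nu$ be the projection to the \'etale site. There is a unique $\cO$-linear isomorphism $R^1\nu_\ast\hO(1)\cong\Omega^1$ sending the Kummer class of each unit $g$ to $dg/g$ \cite[Proposition 3.23 and Lemma 3.24]{Sch2}. For a line bundle $\mathcal L$ it gives an edge map
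$$
e\colon\rH^1\bigl(\mathcal Z,\mathcal L\otimes\hO(1)\bigr)\lra\rH^0(\mathcal Z,\mathcal L\otimes\Omega^1).
$$
This map is $\cO(\mathcal Z)$-linear, functorial in $\mathcal L$, and compatible with \'etale pull-back.

The Weil pairing with $v\in T$ is a homomorphism from the $p$-divisible group of the formal group of $E$ to $\mu_{p^\infty}$. The pull-back of $dt/t$ under it is $\HT(v)$, where $\HT\colon T\to\omega\otimes\hO$ is the Hodge--Tate map. For $c\in\rH^1(\Gamma,\Sym^kT)(1)$, viewed as a pro-\'etale class on $Y^{\rm an}_{\C_p}$, the form $\Phi_k(c)$ is given on $Y^{\rm an}_{\C_p}$ by
$$
\Phi_k(c)=e\bigl((\Sym^k\HT)(c)\bigr),
$$
a section of $\omega^k\otimes\Omega^1\cong\omega^{k+2}$. One extends $\Phi_k$ by linearity.

On the Tate curve the formal group is $\widehat{\mathbb G}_m$, and the Weil pairing with $v$ restricts on $\mu_{p^\infty}$ to $t\mapsto t^{\tau(v)}$; this fixes the sign of the pairing. Therefore
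\begin{equation}
\label{eq:HT}
\HT(v)=\tau(v)\,\frac{dt}t\qquad\text{over }\cA .
\end{equation}

\begin{lemma}
\label{lemma:dlog}
For $\phi\in\Homc(\Delta,\Z_p(1))$, viewed in $\rH^1(\cA,\hO(1))$, we have $e(\phi)=\partial\phi\cdot dq/q$.
\end{lemma}

\begin{proof}
{\em Claim.} The map $e$ sends $\rH^1(\cA,\hO^+(1))$ into $p^{-2}R^o\,dq/q$.

Adjoining the $p$-power roots of $u$ gives an affinoid perfectoid cover $\cA_\infty\to\cA$ with group $\Z_p(1)$. Let $\gamma$ generate this group, and put $R_\infty^o=\cO_{\C_p}\langle u^{\pm1/p^\infty}\rangle$. By \cite[Lemma 4.10]{Sch1}, $\hO^+(\cA_\infty)=R^o_\infty$ and $\rH^1(\cA_\infty,\hO^+)$ is killed by $p$. The Cartan--Leray sequence reads
$$
0\lra R_\infty^o/(\gamma-1)R_\infty^o\lra\rH^1(\cA,\hO^+(1))\lra\rH^1(\cA_\infty,\hO^+(1)),
$$
and its first map sends $1$ to $[u]$. For $a\notin\Z$ we have $(\gamma-1)u^a=(\zeta-1)u^a$, where $\zeta\ne1$ is a root of unity of $p$-power order. As $\zeta-1$ divides $p$, it follows that
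$$
p^2\,\rH^1(\cA,\hO^+(1))\subset R^o\cdot[u].
$$
Since $e([u])=dq/q$, the claim holds.

Now $\epsilon(\phi)=e(\phi)-\partial\phi\cdot dq/q$ is additive in $\phi$, vanishes on the classes $[g]$, and has values in $p^{-2}R^o\,dq/q$. For every $m$ we can write $\phi=[g_m]+p^m\phi_m$ with $\phi_m\in\Homc(\Delta,\Z_p(1))$. So $\epsilon(\phi)\in p^{m-2}R^o\,dq/q$ for every $m$, and $\epsilon(\phi)=0$.
\end{proof}

\begin{proposition}
\label{prop:key}
Let $k\ge0$ be an integer and $c\in\rH^1(\Gamma,D_k)(1)$. Then
$$
a_n\bigl(\Phi_k(\rho_kc)\bigr)=\lambda_n(c)\qquad\text{for all }n\ge0 .
$$
\end{proposition}

\begin{proof}
Put $\tau_k=\Sym^k\tau\colon\Sym^kT\to\Z_p$. By \eqref{eq:HT} we have $\Sym^k\HT=\tau_k\cdot(dt/t)^k$ over $\cA$. Lemma \ref{lemma:dlog} then gives, for $c'\in\rH^1(\Gamma,\Sym^kT)(1)$,
$$
\Phi_k(c')|_{\cA}=e(\tau_k\circ c'|_\Delta)\Bigl(\frac{dt}t\Bigr)^k=\partial(\tau_k\circ c'|_\Delta)\Bigl(\frac{dt}t\Bigr)^{k+2}.
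$$
The restriction of a modular form to $\cA$ is given by its $q$-expansion. Hence
$$
a_n(\Phi_kc')=\partial_n(\tau_k\circ c'|_\Delta).
$$
By $K$-linearity this holds on $\rH^1(\Gamma,V_k)(1)=\rH^1(\Gamma,\Sym^kT)(1)\otimes_{\Z_p}K$. Take $c'=\rho_kc$. As $\tau_k(\rho_k\mu)=\mu(\tau^k)$ for $\mu\in D_k$, we have $\tau_k\circ c'|_\Delta=\phi_c$.
\end{proof}

\section{The Eichler--Shimura isomorphism}
\label{sec:ES}

From now on $B=B_U$. Let $\Sigma$ be the set of integers $k>h-1$ in $U$. It is infinite, as it contains $k_0+(p-1)p^m$ for all large $m$. By Lemma \ref{lemma:tate} a), {\em an identity in a finite free $\wt B$-module can be checked at the points of $\Sigma$.}

For $k\in\Sigma$, we identify $H_k$ and $M_k$ with classical spaces by \eqref{eq:stevens} and \S\ref{sec:forms} (iii). The slope $\le h$ part of Theorem \ref{thm:faltings} is then a $G_K$-equivariant isomorphism
\begin{equation}
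\label{eq:classical}
\wt H_k\cong\wt M_k\oplus\C_p(k+1)^{d}
\end{equation}
for some $d$. Its first component is the Hecke-equivariant map $\Phi_k$.

\subsection{The map $\Psi_U^{(h)}$}
\label{sec:Psi}

Extend the $\lambda_n$ to $\wt B$-linear forms on $\wt H_U=H_U\otimes_B\wt B$. With the forms $F_n$ of Lemma \ref{lemma:forms}, define
$$
\Psi=\Psi_U^{(h)}\colon\wt H_U\lra\wt M_U,\qquad\Psi(c)=\sum_{n=0}^r\lambda_n(c)F_n .
$$

\begin{proposition}
\label{prop:Psi}
The map $\Psi$ is the only $\wt B$-linear map which specializes to $\Phi_k$ at every $k\in\Sigma$. It commutes with $G_K$ and with the Hecke operators, and
\begin{equation}
\label{eq:qexp}
\Psi(c)(q)=\sum_{n\ge0}\lambda_n(c)q^n .
\end{equation}
\end{proposition}

\begin{proof}
Let $k\in\Sigma$ and let $c_k$ be the specialization of $c$. By Proposition \ref{prop:key} and the specialization of Lemma \ref{lemma:forms} a), the value of $\Psi(c)$ at $k$ is
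$$
\sum_{n=0}^r\lambda_n(c_k)F_n(k)=\sum_{n=0}^ra_n(\Phi_kc_k)F_n(k)=\Phi_k(c_k).
$$
Uniqueness can be checked on $\Sigma$. So can the identity $\Psi(\sigma c)=\sigma\Psi(c)$, for $\sigma$ in $G_K$ or a Hecke operator, and there it holds by Theorem \ref{thm:faltings}. Likewise $a_n(\Psi c)=\lambda_n(c)$ holds on $\Sigma$ for every $n$, by Proposition \ref{prop:key}.
\end{proof}

Formula \eqref{eq:qexp} persists after restriction to a disk $V\subset U$ or to a point $k$. Its right hand side is then given by Definition \ref{def:lambda} for $V$ or for $k$. The resulting maps are therefore independent of $U$, which is the compatibility with specialization.

\begin{remark}
The map constructed in \cite{AIS} also specializes to Faltings' projection on $\Sigma$ \cite[\S6.1]{AIS}. By uniqueness it is our $\Psi$, so \eqref{eq:qexp} computes its $q$-expansion. Other sign conventions for the Weil pairing or for $e$ change $\Psi$ by one overall sign, since all integers of $U$ have the same parity.
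\end{remark}

\subsection{The main result}
\label{sec:main}

All three parts of Theorem \ref{thm:main} come by base change from one decomposition.

\begin{theorem}
\label{thm:generic}
There are a non-zero multiple $b\in B$ of $s+1$, a finite free $B[1/b]$-module $S$ with an action of the Hecke operators, and a $G_K$- and Hecke-equivariant isomorphism
$$
\wt H_U[1/b]\cong\wt M_U[1/b]\oplus\bigl(S\otimes_B\wt B\bigr)(\psi)
$$
whose first component is $\Psi$. Here $G_K$ acts trivially on $S$. The module $S$ is killed by an admissible operator, and each $T_\ell$ has the same characteristic polynomial on $S$ and on $M_U^{\cusp}$.
\end{theorem}

In particular a power of $b$ kills the cokernel of $\Psi$. For the proof we quote Sen's theorem.

\begin{theorem}[Sen \cite{Sen80,Sen93}]
\label{thm:sen}
Let $W$ be a finite free module over a commutative $K$-Banach algebra $A$, with a continuous $A$-linear action of $G_K$. There are a finite Galois extension $L/K$, an $\wt A$-basis of $\wt W$ and a matrix $\Theta$ over $A\otimes_KL$ such that every $\sigma\in G_L$ acts on this basis by $\exp(\log\chi(\sigma)\,\Theta)$.

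For $A=K$, the endomorphism of $\wt W$ with matrix $\Theta$ depends only on the semilinear representation $\wt W$. On a direct summand $\C_p(j)$ it is multiplication by $j$.
\end{theorem}

The first assertion also follows from \cite[Proposition 3.2.6]{BC}. The Tate--Sen conditions required there hold for $\C_p$ for every $K$ as above \cite[\S3]{Tate}, and they pass to $\wt A$ coordinate by coordinate in an orthonormal basis of $A$.

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:generic}.} A prime will denote inversion of $s+1$. For $i=0,1$ put
$$
P_i=\{c\in\wt H_U'\ |\ \sigma c=\psi(\sigma)^ic\text{ for all }\sigma\in G_K\}.
$$
These are Hecke-stable $B'$-modules.

\medskip\noindent
{\em Claim 1.} The $P_i$ are finite free, and $\wt H_U'=(P_0\oplus P_1)\otimes_{B'}\wt B'$.

\medskip
By Lemma \ref{lemma:continuous} we may apply Theorem \ref{thm:sen} to $H_U$. Enlarge $L$ so that it contains $\mu_{p^2}$. For $k\in\Sigma$, the matrix $\Theta(k)$ is the Sen operator of $\wt H_k$, so \eqref{eq:classical} gives $\Theta(k)^2=(k+1)\Theta(k)$. Therefore
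$$
\Theta^2=(s+1)\Theta .
$$
So $\Theta/(s+1)$ is an idempotent. It splits the $B'\otimes_KL$-span of Sen's basis as $W_0\oplus W_1$, with $\Theta=i(s+1)$ on $W_i$. An element $\sigma\in G_L$ acts on $W_i$ by
$$
\exp\bigl(i(s+1)\log\chi(\sigma)\bigr)=\psi(\sigma)^i .
$$
The $W_i$ are free over the principal ideal domain $B'\otimes_KL$, and their bases together form a basis of $\wt H_U'$. Applying Lemma \ref{lemma:tate} b) to the coordinates in this basis gives $W_i=\wt H_U'(\psi^{-i})^{G_L}$. Galois descent for $L/K$ now shows that $W_i=P_i\otimes_KL$. In particular $P_i$ is finite and torsion free over $B'$, hence free. This proves Claim 1.

\medskip\noindent
{\em Claim 2.} The map $\Psi$ kills $P_1$ and sends $P_0$ into $M_U'$. The modules $P_0$ and $M_U'$ have the same rank, and $\Psi\colon P_0\to M_U'$ has non-zero determinant.

\medskip
The first sentence follows from the equivariance of $\Psi$ and Lemma \ref{lemma:tate} b). Now specialize Claim 1 at $k_0$, where $s+1=k_0+1\ne0$. The map $\Phi_{k_0}$ is surjective and kills the fibre $P_1(k_0)$. So $P_0(k_0)\to M_{k_0}$ becomes surjective over $\C_p$, and is therefore surjective. Its kernel consists of $G_K$-invariant vectors in $\ker\Phi_{k_0}\cong\C_p(k_0+1)^d$, so it is zero. This proves Claim 2.

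\medskip
Let $b_2\in B$ be a numerator of the determinant, and let $b_1$ be as in Lemma \ref{lemma:forms}. Put
$$
b=(s+1)b_1b_2,\qquad S=P_1[1/b](\psi^{-1}).
$$
The two claims give the required isomorphism. An admissible operator which kills $H_U$ also kills $S$.

Finally, write $\ch(W)$ for the characteristic polynomial of $T_\ell$ on $W$. The isomorphism shows that $\ch(H_U)=\ch(M_U)\ch(S)$. In Theorem \ref{thm:ES}, the cohomology, the modular forms and the cusp forms all have Hecke-stable $\Q$-structures. So the complex conjugation can be dropped, and an isomorphism of Hecke modules exists over $\Q$, hence over $K$. Its slope $\le h$ part gives
$$
\ch(H_k)=\ch(M_k)\ch(M_k^{\cusp})\qquad\text{for }k\in\Sigma .
$$
By Lemma \ref{lemma:forms} b), $\ch(S)$ and $\ch(M_U^{\cusp})$ therefore agree at the infinitely many $k\in\Sigma$ with $b(k)\ne0$. So they are equal. \qed

\bigskip\noindent
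{\bf Proof of Theorem \ref{thm:main}.} The assertions about $\Psi_U^{(h)}$ were proved in \S\ref{sec:Psi}. Let $Z$ be the set of zeros of the element $b$ just constructed. It is finite because $b$ is a non-zero element of $B_U$.

If $k\in U(K)-Z$, then $b(k)\ne0$. If $V$ avoids $Z$, then $b$ is a unit of $B_V$. So we may put
$$
S_k=S/t_kS,\qquad S_V=S\otimes_{B[1/b]}B_V .
$$
The isomorphisms in a) and b) are the base changes of Theorem \ref{thm:generic} along the $G_K$-equivariant maps $\wt B[1/b]\to\C_p$ and $\wt B[1/b]\to\wt B_V$. The statements on slopes and characteristic polynomials follow by the same base change, together with Lemma \ref{lemma:forms} b). Part c) is the transitivity of base change.

It remains to see that the isomorphisms are natural. Let $\ast$ be $k$ or $V$. As $s+1$ divides $b$, Lemma \ref{lemma:tate} b) applies. It shows that $S_\ast=\wt H_\ast(\psi^{-1})^{G_K}$, and that $\Psi$ maps $\wt H_\ast^{G_K}$ isomorphically onto $M_\ast$. The two summands are generated by these two modules of invariants. So the decomposition involves no choice, and it is the only $G_K$-equivariant splitting of $\Psi$. \qed

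\end{document}
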